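\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Transfer, Nielsen equivalence, and congruences for covers of elliptic curves}
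\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a component of the Hurwitz space of $G$-covers of elliptic curves branched over the origin with ramification index $e$. Chen proved congruences for the degree of $X$ over the $j$-line, and asked whether $e$ divides it when $G$ is simple. We prove that $e^2$ divides $|G|\deg X$ whenever the inertia group contains no nontrivial normal subgroup of $G$. At odd primes we raise the exponent in Chen's theorem and enlarge its range. For simple groups and primes at least $5$, both the new exponent and the new range are sharp. Single components need not have degree divisible by $e$. However, for every nonabelian simple $G$, we show that the total degree of the components with a given inertia class is divisible by the order of an inertia generator in the abelianization of its centralizer. Using the recently announced proof of Alperin's weight conjecture, we show that it is also divisible by every prime factor of $e$.
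\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group, and let $\cM(G)$ be the moduli stack over $\mathbb{C}$ of elliptic curves with $G$-structures. Its points are connected $G$-covers of elliptic curves, unramified away from the origin. It is finite \'etale over the moduli stack $\cM(1)$ of elliptic curves. If $\Pi$ is the free group on $a,b$, a fiber is the set $\Epi^\ext(\Pi,G)$ of conjugacy classes of generating pairs of $G$. The components of $\cM(G)$ correspond to the orbits $\cO$ of $\Out^+(\Pi)\cong\SL_2(\bZ)$ on this set, and the coarse curve $X$ of the component has degree
$$d=|\cO/\{\pm I\}|$$
over the $j$-line \cite[Theorem 2.5.2]{Chen24}. In particular $d$ divides $|\cO|$. The conjugacy class $\fc$ of the commutator $c$ of a pair is constant on $\cO$. It is called the Higman invariant, and $e=|c|$ is the ramification index of the covers.

Chen \cite{Chen24} discovered that $d$ tends to share factors with $e$. Together with the work of Bourgain, Gamburd, and Sarnak \cite{BGS}, this proved strong approximation for the Markoff equation at all large primes. For a prime $\ell$, write
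$$r=\ord_\ell(e),\qquad r+s=\ord_\ell(|G|),$$
and let $j\ge0$ be such that no proper normal subgroup of $G$ has order divisible by $\ell^{j+1}$. His main theorem \cite[Theorem 1.1.1]{Chen24} has two parts.
\begin{itemize}
\item[(a)] If $r\ge 3s+j$, then $\ell^{\lceil (r-3s-j)/2\rceil}$ divides $d$.
\item[(b)] If $G$ is nonabelian simple, is not of the form $\PSL_2(\bF_q)$, and satisfies $\ell^{r+1}\ge|G|^{1/3}$, then $\ell^{\lceil r/2\rceil}$ divides $d$.
\end{itemize}
He also asked whether $e$ divides $d$ for all nonabelian simple $G$ \cite[Question 1.4.1]{Chen24}. To our knowledge, these congruences have not since been improved for general $G$.

\subsection{Congruences for a single component}

Our first result holds for all finite groups and all primes.

\begin{thm}[See \S\ref{ss_all}]\label{thm_all}
Let $K$ be the largest normal subgroup of $G$ contained in $\langle c\rangle$. Then
$$[G:\langle c\rangle]\cdot d\equiv 0\mod [\langle c\rangle:K].$$
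In particular $\ord_\ell(d)\ge r-s-\ord_\ell(|K|)\ge r-s-j$ for every prime $\ell$.
\end{thm}

When $K=1$, this says that $e^2$ divides $|G|\,d$. The group $K$ cannot be omitted, since dihedral groups give $d=3$ with $e$ arbitrarily large \cite[\S4.11]{Chen24}. For odd primes, the classification of finite simple groups lets us remove $s$ from the exponent.

\begin{thm}[See \S\ref{ss_odd}]\label{thm_odd}
Let $\ell$ be an odd prime.
\begin{itemize}
\item[(a)] If $r>s+j$, then $\ell^{r-j}$ divides $d$.
\item[(b)] If $G$ is nonabelian simple, is not of the form $\PSL_2(\bF_q)$, and satisfies $\ell^{r+1}\ge|G|^{1/3}$, then $\ell^r$ divides $d$.
\end{itemize}
\end{thm}

For simple groups we may take $j=0$, so the full power $\ell^r$ divides $d$ as soon as $r>s$. One cannot raise this exponent, or relax the inequality to $r\ge s$.

\begin{thm}[See \S\ref{section_examples}]\label{thm_sharp}
Let $\ell\ge5$ be prime and let $r\ge1$. There are nonabelian simple groups, and components with $\ord_\ell(e)=r$, such that
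\begin{itemize}
\item[(a)] $s=0$ and $\ord_\ell(d)=r$, or
\item[(b)] $s=r$ and $d=1$.
\end{itemize}
Both cases occur for each such $\ell$ and $r$.
\end{thm}

The examples in (b) are specializations of the Burau representation, due to Chen, Lubotzky, and Tiep \cite{CLT}. They show that Chen's question has a negative answer in general. It has a positive answer for two infinite families.

\begin{thm}[See \S\ref{ss_rank_one}]\label{thm_rank_one}
If $G$ is a simple group $\PSL_2(\bF_q)$ or $\Sz(q)$, then $e$ divides $d$ for every component.
\end{thm}

\subsection{Congruences for the total degree}

Let $\cM(G)_\fc$ be the union of the components with Higman invariant $\fc$, and let $D$ be its degree over $\cM(1)$. Thus $D$ is the number of conjugacy classes of generating pairs with commutator in $\fc$. The next theorem shows that the failures in Theorem \ref{thm_sharp}(b) cancel in the sum. It requires no relation between $r$ and $s$.

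\begin{thm}[See \S\ref{ss_total} and \S\ref{ss_weights}]\label{thm_total}
Let $G$ be a perfect group with no nontrivial abelian normal subgroup, for example a nonabelian simple group. Let $c\in G$ and $C=C_G(c)$.
\begin{itemize}
\item[(a)] We have $c^D\in[C,C]$. In particular, if the Sylow $\ell$-subgroups of $C$ are abelian, then $\ell^r$ divides $D$.
\item[(b)] Let $\ell$ be a prime dividing $e$. If the blockwise Alperin weight conjecture holds at $\ell$ for all finite groups, then $\ell$ divides $D$.
\end{itemize}
\end{thm}

Part (a) is unconditional and does not use the classification. It gives $e\mid D$ whenever $c$ has abelian centralizer. For another example, suppose $G=A_n$ with $n\ge5$, and $c$ has exactly $m\ge1$ cycles of length $k$. The homomorphism $C\to(\bZ/k)\wr S_m\to\bZ/k$ sends $c$ to $m$, so $k/\gcd(k,m)$ divides $D$.

The hypothesis of (b) is the main theorem of the preprint \cite{OAI}. Granting that theorem, we obtain the following.

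\begin{cor}\label{cor_total}
Let $G$ be nonabelian simple. Suppose that for each prime $\ell$ with $\ell^2\mid e$, the subgroup of order $\ell$ in $\langle c\rangle$ is not contained in $[C,C]$. Then $e$ divides $D$. In particular, this holds if $e$ is squarefree.
\end{cor}

\subsection{Summary of the paper}

Chen's proof computes the degree of an $e$th root of the Hodge bundle. Two integers weaken the resulting congruence. One measures the monodromy of the ramification divisor, and the other measures the automorphisms of degenerate covers.

In \S\ref{section_transfer} we replace this computation by a transfer homomorphism. It gives an identity $c^d=\tau^6$ or $c^d=\tau^{12}$ in the abelianization of a monodromy group, where $\tau$ is a product of automorphisms of degenerate covers, one for each cusp. In \S\ref{section_components} we bound the order of these automorphisms, which gives the results for a single component. In \S\ref{section_total} we show that their product over \emph{all} cusps of $\cM(G)_\fc$ is trivial. The proof uses twists of generating pairs that need not preserve the Nielsen class. The examples are in \S\ref{section_examples}, and the appendix contains a lemma on Sylow subgroups of simple groups.

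\subsection{Further directions and related work}

We have not been able to remove the hypothesis on $[C,C]$ from Corollary \ref{cor_total}, so the following remains open.

\begin{question}
Does $e$ divide $D$ for every nonabelian finite simple group $G$ and every class $\fc$?
\end{question}

We also do not determine the best exponent for a single component at $\ell=2$ or $3$.

Martin \cite{Mar} gave an elementary proof of Chen's congruence for the Markoff equation. Chen \cite{Chen26} recently proved the inequality $d\ge p$ for $\PSL_2(\bF_p)$, by stable reduction. Taking determinants of a mapping class group relation, as we do in \S\ref{ss_transfer}, is the idea behind Vafa's theorem in conformal field theory \cite{Vafa}. The count in \S\ref{ss_count} is in the spirit of Solomon's divisibility theorem for equations in groups \cite{Sol}. The proof in \cite{OAI} derives the weight conjecture from a divisibility theorem for covers of genus one curves with many branch points. Our \S\ref{ss_weights} uses the same dictionary in the opposite direction, for one branch point.

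\subsection{Notations and conventions}

We write $[u,h]=uhu^{-1}h^{-1}$ and $g^h=h^{-1}gh$. The $\ell$-part of an element $g$ is $g_\ell$, and $O_\ell(G)$ is the largest normal $\ell$-subgroup of $G$. Replacing $\fc$ by its inverse changes no degree, so we ignore the choice of orientation. Numbered references to \cite{Chen24} follow its arXiv version.

\section{The transfer of a Nielsen class}\label{section_transfer}

\subsection{The braid action}

Fix $c\in G$, put $C=C_G(c)$, and let
$$P=\{(u,h)\in G^2 : \langle u,h\rangle=G,\ [u,h]=c\}.$$
The group $C$ acts on $P$ on the right by $(u,h)\cdot g=(u^g,h^g)$, and $C/Z(G)$ acts freely. The quotient $P/C$ is the fiber of $\cM(G)_\fc$, so $D=|P/C|$. The permutations
$$T_1(u,h)=(u,hu),\qquad T_2(u,h)=(uh^{-1},h)$$
of $P$ commute with $C$. Put $S=T_1T_2T_1$ and $J=S^2$. Direct substitution gives $S=T_2T_1T_2$ and
\begin{equation}\label{eq_braid}
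S(u,h)=(h^{-1},huh^{-1}),\qquad J(u,h)=hu\,(u^{-1},h^{-1})\,(hu)^{-1},\qquad J^2x=x\cdot c
\end{equation}
for $x\in P$. Conjugation by $S$ exchanges $T_1$ and $T_2$, so $J$ is central in $\cB=\langle T_1,T_2\rangle$. On $P/C$, the maps $T_1,T_2$ induce elementary generators of $\SL_2(\bZ)$, and $J$ induces $-I$. Hence the orbits $\cO$ of the introduction are the $\cB$-orbits on $P/C$, and $d=|\cO/\langle J\rangle|$.

If $N$ is normal in $G$, then $\cO$ maps equivariantly onto an orbit for $G/N$. The degree of the latter therefore divides $d$.

\subsection{The transfer}\label{ss_transfer}

Let a finite group $\Delta$ act freely on the right on a finite set $Y$, and let $T$ be a permutation of $Y$ commuting with $\Delta$. Choose representatives $y_i$ for $Y/\Delta$, write $Ty_i=y_{\pi(i)}\cdot g_i$, and set
$$V(T)=\prod_i g_i\in\Delta^\ab.$$
This does not depend on the representatives, and $V$ is a homomorphism. It can be computed cycle by cycle. For each cycle of $T$ on $Y/\Delta$, of length $k$ say, choose $y\in Y$ above it and write $T^ky=y\cdot g$. Then $V(T)$ is the product of these elements $g$.

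\begin{defn}
For $(u,h)\in P$, let $A(u,h)$ be the subgroup of $C$ consisting of those $g\in G$ with $u^g=u$ and $h^g\in h\langle u\rangle$. A \emph{cusp element} is an element of some $A(u,h)$.
\end{defn}

Up to conventions, $A(u,h)$ is the vertical automorphism group of a degenerate cover \cite[\S4.10]{Chen24}.

Choose $x\in P$ above $\cO$, and put
$$\Delta=\{g\in C/Z(G): x\cdot g\in\cB x\}.$$
This subgroup contains the image of $c$ by \eqref{eq_braid}. It acts freely on $\cB x$, with quotient $\cO$.

\begin{prop}\label{prop_transfer}
There is a product $\tau\in\Delta^\ab$ of images of cusp elements such that $c^d=\tau^6$ or $c^d=\tau^{12}$ in $\Delta^\ab$.
\end{prop}

\begin{proof}
Take $Y=\cB x$ and $\tau=V(T_1)$. The cycle formula writes $\tau$ as a product of cusp elements. Since $T_1$ and $T_2$ are conjugate, $V(J)=\tau^6$.

As $J$ is central, it acts on $\cO$ either trivially or without fixed points. In the first case $d=|\cO|$, and \eqref{eq_braid} gives $\tau^{12}=V(J^2)=c^d$. In the second case $J$ has $d$ cycles of length $2$, and each contributes $c$. Thus $\tau^6=c^d$.
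\end{proof}

The next lemma is a variant of \cite[Lemmas 4.12.1 and 4.12.2]{Chen24}.

\begin{lemma}\label{lemma_cusp}
If $g\in A(u,h)$, then $g^h$ commutes with $g$, and $\langle g\rangle\cap\langle g^h\rangle$ is normal in $G$.
\end{lemma}

\begin{proof}
The equation $h^g=hu^k$ is equivalent to $g^h=gu^{-k}$, and $u$ commutes with $g$. This proves the first claim. Let $W=\langle g\rangle\cap\langle g^h\rangle$. Then $u$ centralizes $W$. The groups $W$ and $W^h$ are subgroups of the same order in the cyclic group $\langle g^h\rangle$, so $h$ normalizes $W$.
\end{proof}

\section{Degrees of components}\label{section_components}

\subsection{Arbitrary finite groups}\label{ss_all}

\begin{proof}[Proof of Theorem \ref{thm_all}]
Passing to $G/K$ preserves $[G:\langle c\rangle]$ and replaces $d$ by a divisor. So we may assume that $\langle c\rangle$ contains no nontrivial normal subgroup of $G$. Put $n=[C:\langle c\rangle]$ and $m=[G:\langle c\rangle]$.

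Since $\langle c\rangle$ is central in $C$, the classical transfer $C\to\langle c\rangle$ is the map $g\mapsto g^n$. Hence $\nu(g)=g^m$ also defines a homomorphism $C\to\langle c\rangle$. It kills $Z(G)$, because $Z(G)\cap\langle c\rangle=1$, and so it induces a homomorphism on $\Delta^\ab$. We will show that $\nu$ kills every cusp element. Proposition \ref{prop_transfer} then gives $c^{md}=1$, as required.

Suppose not. Then for some prime $\ell$ there is an $\ell$-element $g\in A(u,h)$ with $g^m\ne1$. Thus $|g|>\ell^s$, and the subgroup $W$ of order $\ell$ in $\langle g\rangle$ lies in $\langle c\rangle$. In particular $W$ is not normal in $G$. Subgroups of a cyclic normal subgroup are normal, so Lemma \ref{lemma_cusp} shows that $W\not\subset\langle g^h\rangle$.

The group $H=C_G(W)$ contains both $c$ and $g^h$. A Sylow $\ell$-subgroup of $H$ containing $c_\ell$ also contains an $H$-conjugate $y$ of $g^h$. Since $W$ is central in $H$, we still have $W\not\subset\langle y\rangle$. Therefore $\langle y\rangle\cap\langle c_\ell\rangle=1$, and this Sylow subgroup has order at least $|c_\ell|\,|y|>\ell^{r+s}$. This is a contradiction.

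For the last inequality of the theorem, note that $K$ is trivial or proper, since it lies in the commutator subgroup and is cyclic.
\end{proof}

\subsection{Odd primes}\label{ss_odd}

We say that the Sylow $\ell$-subgroups of $G$ are \emph{TI} if any two distinct ones intersect trivially.

\begin{prop}\label{prop_full}
Suppose that $O_\ell(G)=1$, and that the Sylow $\ell$-subgroups of $G$ are cyclic or TI. Then every cusp element has order prime to $\ell$. If moreover $\Delta$ has abelian Sylow $\ell$-subgroups, then $\ell^r$ divides $d$.
\end{prop}

\begin{proof}
Let $g\in A(u,h)$ be a nontrivial $\ell$-element. By Lemma \ref{lemma_cusp}, the group $\langle g,g^h\rangle$ is the direct product $\langle g\rangle\times\langle g^h\rangle$. This is impossible if the Sylow subgroups are cyclic. If they are TI, then $\langle g,g^h\rangle$ lies in a unique one, say $Q$. Since $g\in Q\cap Q^u$ and $g^h\in Q\cap Q^h$, both $u$ and $h$ normalize $Q$. This contradicts $O_\ell(G)=1$.

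Now $Z(G)$ has order prime to $\ell$, so $c_\ell$ is central of order $\ell^r$ in $\Delta$. The transfer from $\Delta$ to an abelian Sylow $\ell$-subgroup raises $c_\ell$ to a power prime to $\ell$. Hence $c_\ell$ has order $\ell^r$ in $\Delta^\ab$. Since $\tau$ has order prime to $\ell$, Proposition \ref{prop_transfer} gives $\ell^r\mid d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_odd}]
For (a), let $N$ be a maximal normal subgroup of $G$, and put $j'=\ord_\ell(|N|)\le j$. The image of $c_\ell$ in $G/N$ has order $\ell^{r-i}$ for some $i\le j'$. As $r>j$, the commutator $c$ is nontrivial in $G/N$, so $G/N$ is nonabelian simple. Moreover
$$2(r-i)\ge 2r-2j'>r+s-j'=\ord_\ell(|G/N|).$$
By Lemma \ref{lemma_sylow}, the Sylow $\ell$-subgroups of $G/N$ are cyclic. Proposition \ref{prop_full}, applied to $G/N$, gives $\ell^{r-i}\mid d$.

For (b) we may assume $r\ge1$, and it suffices to show that a Sylow $\ell$-subgroup $Q$ is cyclic. Otherwise $|Q|\ge\ell^{2r}$ by Lemma \ref{lemma_sylow}. Every Sylow subgroup of a nonabelian simple group satisfies $|Q|^2<|G|$ \cite{KLST}. Thus $\ell^{4r}<|G|\le\ell^{3r+3}$, and $r\le2$. Then $Q$ has an abelian subgroup of order $\ell^{r+1}\ge|G|^{1/3}$. But by Vdovin's theorem \cite{Vdo}, every abelian subgroup of a nonabelian simple group other than $\PSL_2(\bF_q)$ has order less than $|G|^{1/3}$.
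\end{proof}

\subsection{The groups $\PSL_2(\bF_q)$ and $\Sz(q)$}\label{ss_rank_one}

\begin{proof}[Proof of Theorem \ref{thm_rank_one}]
Let $G=\PSL_2(\bF_q)$. A pair in $P$ has a well-defined commutator $\hat c\in\SL_2(\bF_q)$, which is noncentral and is preserved by $\cB$. Hence $\Delta$ lies in the image of the centralizer of $\hat c$, and so it is abelian. Proposition \ref{prop_full} now applies unless $\ell=2$ and $q$ is odd. In that case the Sylow $2$-subgroups are dihedral and contain no copy of $(\bZ/4)^2$. By Lemma \ref{lemma_cusp}, the $2$-part of a cusp element has order at most $2$. Thus $\tau^6$ has odd order, and Proposition \ref{prop_transfer} gives $2^r\mid d$.

Let $G=\Sz(q)$. Its Sylow subgroups of odd order are cyclic. Its Sylow $2$-subgroups are TI, its elements of even order have order $2$ or $4$, and those of order $4$ have abelian centralizer. So Proposition \ref{prop_full} applies unless $\ell=e=2$. Suppose then that $d$ is odd. Since $S^2=J$, the map $S$ has a fixed point on $\cO/\langle J\rangle$, and therefore on $\cO$. Thus $Sy=y\cdot g$ for some $y\in P$ and $g\in C$. By \eqref{eq_braid} we get $g^4=c$, so $g$ has order $8$. This is impossible.
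\end{proof}

\section{The total degree}\label{section_total}

In \S\ref{ss_twisting}--\ref{ss_total} we fix a prime $\ell$, and assume that $Z(G)=1$, that $O_\ell(G)=1$, and that $G$ has no quotient of order $\ell$. The groups in Theorem \ref{thm_total} satisfy these conditions at every prime.

\subsection{Twisting data}\label{ss_twisting}

Fix $u\in G$, and put
$$P_u=\{h:(u,h)\in P\},\qquad A_0=C\cap C_G(u),\qquad U=\langle u_\ell\rangle.$$
The group $A_0$ acts freely on $P_u$ by conjugation. The group $U$ acts by right multiplication, but it can have short orbits on $P_u/A_0$. These come from cusp elements, and we will use those elements to twist further.

\begin{defn}
A \emph{twisting datum} consists of an abelian $\ell$-subgroup $B\le A_0$ and a homomorphism $\delta:B\to UB$, such that there is a chain $1=B_0\le\dots\le B_k=B$ with $\delta(B_i)\subset UB_{i-1}$ for $1\le i\le k$. We set
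$$Y(B,\delta)=\{h\in P_u: b^h=b\,\delta(b)\text{ for all }b\in B\}.$$
The group $C_{A_0}(B)$ acts freely on this set. Let $N(B,\delta)$ be the number of orbits.
\end{defn}

Fix a datum for which $Y=Y(B,\delta)$ is nonempty, and put $A=C_{A_0}(B)$ and $M=UB$. Then $M$ is an abelian $\ell$-group, centralized by $A$ and by $u$.

\begin{lemma}\label{lemma_twist}
The group $M$ acts on $Y$ by right multiplication, and this action commutes with that of $A$.
\end{lemma}

\begin{proof}
Let $h\in Y$, $z\in M$ and $h'=hz$. Then $[u,h']=c$, and $b^{h'}=b\,\delta(b)$ for $b\in B$. It remains to see that $u$ and $h'$ generate $G$.

Put $H_i=\langle u,h',B_i\rangle$, so that $H_k=G$. An element $b\in B_i$ centralizes $u$ and $B_{i-1}$, and $b^{-1}h'^{-1}bh'=\delta(b)\in H_{i-1}$. Hence $H_{i-1}$ is normal in $H_i$, of $\ell$-power index. Since $G$ has no quotient of order $\ell$, we get $G=H_k=\dots=H_0$.
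\end{proof}

An \emph{extension} of $(B,\delta)$ is a pair $(B',\delta')$, where $B\le B'\le A$ and $\delta':B'\to M$ is an injective homomorphism extending $\delta$. Every extension is again a twisting datum. The group $A$ permutes the extensions by conjugation. For $h\in Y$, define
$$B_h=\{g\in A: g^h\in gM\},\qquad \delta_h(g)=g^{-1}g^h.$$

\begin{lemma}\label{lemma_extensions}
Let $h\in Y$, $z\in M$ and $g\in A$.
\begin{itemize}
\item[(a)] The pair $(B_h,\delta_h)$ is an extension, and $(B_{hz},\delta_{hz})=(B_h,\delta_h)$.
\item[(b)] We have $hz=h^g$ if and only if $g\in B_h$ and $\delta_h(g)=z^{-1}$.
\item[(c)] The stabilizer in $A$ of an extension $(B',\delta')$ is $C_A(B')$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $A$ centralizes $M$, the set $B_h$ is a subgroup and $\delta_h$ is a homomorphism, and neither changes when $h$ is replaced by $hz$. The kernel of $\delta_h$ centralizes $u$ and $h$, so it is trivial. This proves (a).

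Part (b) holds because $hz=h^g$ is equivalent to $g^h=gz^{-1}$.

If $g$ stabilizes $(B',\delta')$, then $\delta'(b^g)=\delta'(b)^g=\delta'(b)$ for $b\in B'$. As $\delta'$ is injective, $g$ centralizes $B'$. The converse is clear.
\end{proof}

\subsection{Counting twists}\label{ss_count}

\begin{lemma}\label{lemma_index}
Let $M$ be a finite abelian $\ell$-group, let $B\le M$, and let $\beta:B\to M$ be an injective homomorphism. Suppose that no nontrivial subgroup $W\le B$ satisfies $\beta(W)=W$. Then the exponent of $M$ divides $[M:B]$.
\end{lemma}

\begin{proof}
Let $\ell^n$ be the exponent, and let $M_i$ be the subgroup killed by $\ell^i$. It suffices to show that each inclusion in $B=BM_0\le\dots\le BM_n=M$ is strict. If $M_{i+1}\le BM_i$ for some $i<n$, then $M_{i+1}=(B\cap M_{i+1})M_i$. So
$$W=M_{i+1}^{\ell^i}=(B\cap M_{i+1})^{\ell^i}$$
is a nontrivial subgroup of $B$. Since $\beta(B\cap M_{i+1})\le M_{i+1}$, we have $\beta(W)\le W$. Equality holds by injectivity, contrary to the hypothesis.
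\end{proof}

For an extension $(B',\delta')$ of the fixed datum $(B,\delta)$, put
$$Y^\circ(B',\delta')=\{h\in Y:(B_h,\delta_h)=(B',\delta')\},\qquad N^\circ(B',\delta')=|Y^\circ(B',\delta')/C_A(B')|.$$

\begin{prop}\label{prop_count}
For every twisting datum $(B,\delta)$, the integer $N(B,\delta)$ is divisible by $|U|$. If $Y(B,\delta)$ is nonempty, so is $N^\circ(B',\delta')$ for every extension $(B',\delta')$.
\end{prop}

\begin{proof}
We use downward induction on $|B|$, and may assume that $Y$ is nonempty. For an extension $(B',\delta')$, the set $Y(B',\delta')$ consists of those $h\in Y$ for which $(B_h,\delta_h)$ contains $(B',\delta')$. By Lemma \ref{lemma_extensions}(c),
\begin{equation}\label{eq_strata}
N(B',\delta')=\sum N^\circ(B'',\delta''),
\end{equation}
where the sum runs over representatives of the $C_A(B')$-orbits of extensions of $(B,\delta)$ that contain $(B',\delta')$.

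If $B'\ne B$, the left side is divisible by $|U|$ by induction. A second downward induction, on $|B'|$, shows that $|U|$ divides $N^\circ(B',\delta')$ whenever $B'\ne B$. By \eqref{eq_strata} with $B'=B$, it remains to treat $N^\circ(B,\delta)$.

By Lemmas \ref{lemma_twist} and \ref{lemma_extensions}, the group $M$ acts on $Y^\circ(B,\delta)/A$, and every stabilizer equals $\delta(B)$. So every orbit has size $[M:B]$. Choose $h\in Y$, and let $\beta:B\to M$ be conjugation by $h$. A subgroup $W\le B$ with $\beta(W)=W$ is normalized by $u$ and $h$, so it lies in $O_\ell(G)=1$. By Lemma \ref{lemma_index}, the exponent of $M$ divides $[M:B]$. In particular $|U|$ does.
\end{proof}

\subsection{Cancellation of the cusps}\label{ss_total}

\begin{thm}\label{thm_cancel}
Under the standing assumptions of this section, the image of $c^D$ in $C^\ab$ has order prime to $\ell$.
\end{thm}

\begin{proof}
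Apply \S\ref{ss_transfer} to the free action of $C$ on all of $P$. By \eqref{eq_braid},
$$c^D=V(J^2)=V(T_1)^{12}.$$
The element $V(T_1)$ is a product over representatives $u$ of the $C$-classes in $G$. The factor for $u$ is the image in $C^\ab$ of the transfer of $h\mapsto hu$ on the free $A_0$-set $P_u$. Multiplication by the $\ell'$-part of $u$ has order prime to $\ell$, and so does its transfer. It therefore suffices to show that the map $R(h)=hu_\ell$ on $P_u$ has trivial transfer.

Take the datum with $B=1$, so that $Y=P_u$, $A=A_0$ and $M=U$. Then $P_u$ is the disjoint union of the $R$-stable sets $Y^\circ(B',\delta')$. By Lemma \ref{lemma_extensions}(c), $P_u/A_0$ is the disjoint union of the sets $Y^\circ(B',\delta')/C_A(B')$, over representatives of the $A$-orbits of extensions.

Fix one of these sets, and put $k=[U:\delta'(B')]=|U|/|B'|$. By Lemma \ref{lemma_extensions}(b), every cycle of $R$ on it has length $k$. Every cycle contributes the same element $g\in B'$, the one with $\delta'(g)=u_\ell^{-k}$. The number of cycles is $N^\circ(B',\delta')/k$, which is a multiple of $|B'|$ by Proposition \ref{prop_count}. So the total contribution is trivial.
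\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_total}(a)]
Apply Theorem \ref{thm_cancel} at every prime. If the Sylow $\ell$-subgroups of $C$ are abelian, then $c_\ell$ has order $\ell^r$ in $C^\ab$, as in the proof of Proposition \ref{prop_full}.
\end{proof}

\subsection{The weight conjecture}\label{ss_weights}

For a finite group $H$, consider chains $\sigma:1=Q_0<\dots<Q_n$ of $\ell$-subgroups of $H$. Put $|\sigma|=n$, and let $H_\sigma$ be the stabilizer of $\sigma$. Every $\ell$-block of $H_\sigma$ induces to a block of $H$. For a block $\mathfrak b$ of $H$, let $k(H_\sigma,\mathfrak b)$ count the irreducible characters of $H_\sigma$ whose blocks induce to $\mathfrak b$. Kn\"orr and Robinson \cite[\S\S3--4]{KR} proved that the blockwise weight conjecture at $\ell$, for all finite groups, is equivalent to the identity
\begin{equation}\label{eq_KR}
\sum_{\sigma/H}(-1)^{|\sigma|}\,k(H_\sigma,\mathfrak b)=0
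\end{equation}
for all $H$ and all blocks $\mathfrak b$ of positive defect.

\begin{proof}[Proof of Theorem \ref{thm_total}(b)]
Define an additive function on the Burnside ring of $G$ by
$$f(\Omega)=\frac1{|G|}\sum_{[u,h]\in\fc}|\Omega^{\langle u,h\rangle}|,$$
where the sum is over all pairs in $G^2$ with commutator in $\fc$. By Frobenius's formula for the number of commutators,
$$f(G/H)=\frac{\#\{(u,h)\in H^2:[u,h]\in\fc\}}{|H|}=\sum_{\chi\in\Irr(H)}\omega_\chi(\fc\cap H).$$
Here $\omega_\chi$ is the central character, and a set is identified with the sum of its elements. The right side is an algebraic integer, so $f$ takes integer values.

For $H\le G$, put $\epsilon_H=\sum_{\sigma/H}(-1)^{|\sigma|}[G/H_\sigma]$. Let $\lambda_{\mathfrak b}$ be the central character of $\mathfrak b$ modulo a fixed prime above $\ell$. The definition of block induction gives
$$f(\epsilon_H)\equiv\sum_{\mathfrak b}\lambda_{\mathfrak b}(\fc\cap H)\sum_{\sigma/H}(-1)^{|\sigma|}k(H_\sigma,\mathfrak b).$$
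Blocks of positive defect contribute zero by \eqref{eq_KR}. Blocks of defect zero contribute zero because their characters vanish on elements of order divisible by $\ell$. Hence $\ell\mid f(\epsilon_H)$.

Let $\mathcal I$ be the group of virtual $G$-sets whose number of $L$-fixed points is zero for every $L\le G$ with $O_\ell(L)\ne1$. Each $\epsilon_H$ lies in $\mathcal I$. Indeed, if $L\le H$ and $O_\ell(L)\ne1$, then the poset of nontrivial $\ell$-subgroups of $H$ normalized by $L$ is contractible, by Quillen's contraction $Q\le Q\,O_\ell(L)\ge O_\ell(L)$.

Conversely, let $\Omega\in\mathcal I$ be nonzero, and choose $H$ of largest order such that $[G/H]$ occurs in $\Omega$. Then $|\Omega^H|\ne0$, so $O_\ell(H)=1$. Consequently $\epsilon_H$ equals $[G/H]$ plus terms with smaller stabilizers. Subtracting and repeating, we see that the $\epsilon_H$ span $\mathcal I$. So $\ell$ divides $f$ on $\mathcal I$.

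Finally, as $G$ is perfect, Dress's description of the idempotents of the Burnside ring \cite{Dre} gives a virtual $G$-set $\Omega$ with $|\Omega^G|=1$ and $|\Omega^L|=0$ for all proper $L$. It lies in $\mathcal I$ because $O_\ell(G)=1$, and $f(\Omega)=D$ because $Z(G)=1$.
\end{proof}

Corollary \ref{cor_total} follows by applying Theorem \ref{thm_total}(a) at the primes with $\ell^2\mid e$, and Theorem \ref{thm_total}(b) at the others.

\section{Sharpness}\label{section_examples}

Fix $\ell\ge5$ and $r\ge1$. By Dirichlet's theorem there is a prime $p>1000$ with $p\equiv2\bmod3$ and $\ord_\ell(p-1)=r$. Let $t$ generate $\bF_p^\times$.

\subsection{The exponent}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(a)]
Let $c=\operatorname{diag}(t^2,t^{-2})\in\SL_2(\bF_p)$. Frobenius's formula and the character table show that $(p-1)(p^2+4p+1)$ pairs have commutator $c$. Commutators in a Borel subgroup are unipotent. So by Dickson's classification, each of these pairs either generates $\SL_2(\bF_p)$ or normalizes the diagonal torus. There are $6(p-1)$ pairs of the second kind. Dividing by $|C/Z(\SL_2(\bF_p))|=(p-1)/2$, we get
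$$D=2(p-1)(p+5),\qquad\text{so}\qquad\ord_\ell(D)=r.$$
Hence some orbit has $\ord_\ell(|\cO|)\le r$. Its image for $\PSL_2(\bF_p)$ has $\ord_\ell(e)=r$, $s=0$ and $\ord_\ell(d)\le r$. Equality holds by Theorem \ref{thm_all}.
\end{proof}

\subsection{The range}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(b)]
The group $G=\SL_3(\bF_p)$ is simple, and $\GL_3(\bF_p)$ acts on it by inner automorphisms. Following \cite[\S2]{CLT}, consider
$$u=\begin{pmatrix}-t&1&0\\0&1&0\\0&1&-t^{-1}\end{pmatrix},\qquad
h=\begin{pmatrix}1-t&-t^{-1}&t^{-1}\\1-t^2&-t^{-1}&0\\1&-t^{-1}&0\end{pmatrix}.$$
These are the images, under the Burau representation $B_4\to\GL_3(\bF_p)$, of free generators of a normal subgroup $\Pi$ of the braid group $B_4$. Conjugation by $B_4$ induces all of $\Aut^+(\Pi)$ \cite{DFG}. Hence $\Out^+(\Pi)$ fixes the $G$-conjugacy class of $(u,h)$.

Multiplying out, one finds that $uh-t^2hu$ has rank one. So $c=[u,h]$ has eigenvalues $t^2,t^2,t^{-4}$ and order $(p-1)/2$. Since $\ord_\ell(|G|)=2r$, we have $s=r$. It remains to check that $H=\langle u,h\rangle$ equals $G$; compare \cite[\S4]{CLT}.

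By Mitchell's classification \cite{Mit}, a proper subgroup of $G$ is reducible, is monomial over $\overline{\bF}_p$, preserves a nondegenerate quadratic form, or has order at most $360$. The last two cases are excluded by the eigenvalues of $c$.

Both $u$ and $h$ have eigenvalues $1,-t,-t^{-1}$, and no ratio of two of these has order $2$ or $3$. If $H$ were monomial, both would therefore be diagonal, and they would commute.

Finally, the eigenvectors of $u$ are $e_1$, $e_3$ and $v=(1,1+t,t)^{\mathsf T}$. We have
\begin{gather*}
he_3=t^{-1}e_1,\qquad he_1=(1-t)v+(1-t+t^2)e_3,\\
hv=(1-t-t^{-1})v+(1-t^{-1})(1+t^2)e_3.
\end{gather*}
A nonzero $H$-stable subspace is spanned by eigenvectors of $u$. So it contains $e_3$, then $e_1$, and then $v$. Thus $H$ is irreducible, and $H=G$.
\end{proof}

\section{Appendix}

\subsection{Exponents of Sylow subgroups of simple groups}

\begin{lemma}\label{lemma_sylow}
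Let $G$ be a nonabelian finite simple group and let $\ell$ be an odd prime. If a Sylow $\ell$-subgroup of $G$ is noncyclic of exponent $\ell^n$, then $\ord_\ell(|G|)\ge2n$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$, and we go through the classification.

\emph{Alternating and sporadic groups.} An alternating group has degree at least $\ell^n$, so $\ord_\ell(|G|)\ge1+\ell+\dots+\ell^{n-1}\ge2n$. For the sporadic groups and the Tits group, \cite{Atlas} shows that $\ell^n$ is $9$, $25$ or $27$. The Sylow subgroup then has order at least $3^5$, $5^6$ or $3^{10}$ respectively.

\emph{Lie type in characteristic $\ell$.} The order of a unipotent element is at most the least power of $\ell$ that is not smaller than the Coxeter number \cite{Tes}. So the Coxeter number is at least $\ell^{n-1}+1\ge2n$. The root system then has rank at least $2$, and hence at least $2n$ positive roots. The number of positive roots is at most $\ord_\ell(|G|)$.

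\emph{Suzuki and Ree groups in other characteristics.} The Sylow subgroup is cyclic or homocyclic of rank $2$, except for ${}^2F_4(q)$ with $\ell=3$. In that case it is a Sylow subgroup of $\SU_3(q)$ \cite{Mal}, of order $3^{2a+1}$ with $a=\ord_3(q+1)$. The maximal tori of $\SU_3(q)$ have exponents $q+1$, $q^2-1$ and $q^2-q+1$, so $n\le a$.

\emph{The remaining groups.} Write $G=\mathbf G^F/Z$, with $\mathbf G$ simply connected and defined over $\bF_q$, where $\ell\nmid q$. Let $\Lambda$ be the cocharacter lattice, $W$ the Weyl group, and $\sigma$ the graph automorphism given by $F$. We use the following facts \cite[\S\S24--26]{MT}.
\begin{itemize}
\item The order of $\mathbf G^F$ is a power of $q$ times $\prod_i\Phi_i(q)^{a_i}$, where $\Phi_i$ is the $i$th cyclotomic polynomial.
\item Every semisimple element lies in a maximal torus isomorphic to $\Lambda/(q\theta-1)\Lambda$, for some $\theta\in W\sigma$.
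\item The integer $a_i$ is the largest multiplicity of $\Phi_i$ in the characteristic polynomial of an element of $W\sigma$.
\end{itemize}

Let $m$ be the order of $q$ modulo $\ell$, and put $a=\ord_\ell(q^m-1)$. Then $\ord_\ell\Phi_i(q)$ is $a$ for $i=m$, is $1$ for $i=m\ell^k$ with $k\ge1$, and is $0$ otherwise. Thus
$$\ord_\ell(|\mathbf G^F|)=a\,a_m+w,\qquad w=\sum_{k\ge1}a_{m\ell^k}.$$
The prime $\ell$ divides $|Z|$ in only two cases. One is $\SL_N$ or $\SU_N$ with $\ell\mid N$, where $a_m=N-1$ and $w=\ord_\ell(N!)$. The other is type $E_6$ or ${}^2E_6$ with $\ell=3$, where $a_m=6$ and $w=4$. In all cases $\ord_\ell(|G|)\ge a\,a_m$.

Choose $\theta$ whose torus contains an element of order $\ell^n$. Let $\mu_k$ be the multiplicity of $\Phi_{m\ell^k}$ in its characteristic polynomial, and let $b$ be maximal with $\mu_b>0$. The minimal polynomial of $\theta$, evaluated at $q$, kills the torus. Hence $n\le a+b$.

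If $G={}^3D_4(q)$ and $\ell=3$, then $a_m=w=2$, $b\le1$ and $Z=1$, and we are done. Otherwise $\sigma$ has order prime to $\ell$, so the $\ell'$-part of $\theta$ again lies in $W\sigma$. Counting its eigenvalues of order $m$ gives
$$a_m\ge\sum_{k\ge0}\mu_k\,\phi(\ell^k),$$
where $\phi$ is Euler's function. The same bound holds for every element of $W\sigma$. So $a_m=1$ would force $w=0$ and a cyclic Sylow subgroup. Thus $a_m\ge2$, which settles the case $b=0$.

If $b\ge1$, then $n\ge2$ forces $\sum_k\mu_k\ge2$, so $a_m\ge\phi(\ell^b)+1$. If $a_m\ge2b+2$, then $a\,a_m\ge2a+2b\ge2n$. The only other possibility is $\ell=3$, $b=1$ and $a_m=3$. Then $3\nmid|Z|$ and $w\ge1$, so $\ord_3(|G|)\ge3a+1\ge2n$.
\end{proof}

\begin{thebibliography}{KLST90}

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

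\bibitem[BGS26]{BGS} J. Bourgain, A. Gamburd, and P. Sarnak, \emph{Strong approximation and Diophantine properties of Markoff triples}, J. Amer. Math. Soc. 39 (2026), 177--204.

\bibitem[Che24]{Chen24} W. Y. Chen, \emph{Nonabelian level structures, Nielsen equivalence, and Markoff triples}, Ann. of Math. 199 (2024), 301--443; arXiv:2011.12940.

\bibitem[Che26]{Chen26} W. Y. Chen, \emph{Stable reduction and large Nielsen orbits on generalized Markoff surfaces}, arXiv:2610.16407.

\bibitem[CLT23]{CLT} W. Y. Chen, A. Lubotzky, and P. H. Tiep, \emph{Finite simple characteristic quotients of the free group of rank 2}, arXiv:2308.14302.

\bibitem[DFG82]{DFG} J. L. Dyer, E. Formanek, and E. K. Grossman, \emph{On the linearity of automorphism groups of free groups}, Arch. Math. 38 (1982), 404--409.

\bibitem[Dre69]{Dre} A. Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969), 213--217.

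\bibitem[KLST90]{KLST} W. Kimmerle, R. Lyons, R. Sandling, and D. N. Teague, \emph{Composition factors from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math. Soc. 60 (1990), 89--122.

\bibitem[KR89]{KR} R. Kn\"orr and G. R. Robinson, \emph{Some remarks on a conjecture of Alperin}, J. London Math. Soc. 39 (1989), 48--60.

\bibitem[Mal91]{Mal} G. Malle, \emph{The maximal subgroups of ${}^2F_4(q^2)$}, J. Algebra 139 (1991), 52--69.

\bibitem[Mar25]{Mar} D. E. Martin, \emph{A new proof of Chen's theorem for Markoff graphs}, Invent. Math. (2025).

\bibitem[Mit11]{Mit} H. H. Mitchell, \emph{Determination of the ordinary and modular ternary linear groups}, Trans. Amer. Math. Soc. 12 (1911), 207--242.

\bibitem[MT11]{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem[OAI26]{OAI} OpenAI, \emph{The blockwise Alperin weight conjecture}, preprint, September 23, 2026, github.com/openai/math.

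\bibitem[Sol69]{Sol} L. Solomon, \emph{The solution of equations in groups}, Arch. Math. 20 (1969), 241--247.

\bibitem[Tes95]{Tes} D. M. Testerman, \emph{$A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups}, J. Algebra 177 (1995), 34--76.

\bibitem[Vaf88]{Vafa} C. Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B 206 (1988), 421--426.

\bibitem[Vdo99]{Vdo} E. P. Vdovin, \emph{Maximal orders of abelian subgroups in finite simple groups}, Algebra and Logic 38 (1999), 67--83.

\end{thebibliography}

\end{document}
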